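\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\ab}{\bar\alpha}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\title[Dimension-free rates in an alignment model]{Dimension-free rates of convergence of optimal order in an alignment model with symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
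We study the homogeneous Cucker--Smale Fokker--Planck equation with self-propulsion $\alpha$ and noise $D$ below the threshold $D_*$. Solutions with less free energy than the isotropic state are known to converge to one polarized state, exponentially fast under a weighted $L^2$ condition. We remove this condition and determine the rate. In every dimension $d\ge2$ and in the whole polarized phase, it equals $\frac{\alpha}{1+\alpha}(1-D/D_*)$ up to numerical constants. This formula is false for $d=1$. Our estimates hold for all times and depend on the initial datum only through its free energy. As $D\to0$, the exponential regime starts after a time $O(\log(1/D))$, and this delay does occur when $\alpha>4$.
\end{abstract}
\maketitle

\section{Introduction.}

A group of self-propelled agents which imitate each other's velocity selects a common direction only if the noise is weak enough. In the spatially homogeneous Cucker--Smale model of \cite{BCCD}, the distribution $f(t,v)$ of the velocities $v\in\R^d$ is a probability density which solves
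\begin{equation}\label{PDE}
\partial_tf=D\,\Delta f+\nabla\cdot\big[(\nabla\psi_\alpha+v-\uu_f)f\big],\qquad
\psi_\alpha(v)=\frac\alpha4|v|^4-\frac\alpha2|v|^2,\qquad \uu_f=\int v f\,dv .
\end{equation}
Here $D>0$ measures the noise and $\alpha>0$ the self-propulsion. The Gibbs states, the free energy and the relative entropy are
\[
G_\uu=\frac{e^{-(\frac12|v-\uu|^2+\psi_\alpha)/D}}{\mathcal Z(\uu)},\qquad
\F[f]=\int\Big(D\log f+\psi_\alpha+\tfrac12|v-\uu_f|^2\Big)f,\qquad
\HH[f|g]=\int f\log\frac fg,
\]
where $\mathcal Z(\uu)$ normalizes the mass. We set $\phi(s)=\frac\alpha4s^2+\frac{1-\alpha}2s$, so that $G_\uu\propto e^{-(\phi(|v|^2)-\uu\cdot v)/D}$.

\begin{proposition}[\cite{Li}]\label{prop:Li}
The function $D\mapsto\int_0^\infty(\rho^{d+1}-\rho^{d+3})e^{-\phi(\rho^2)/D}d\rho$ has exactly one positive zero $D_*$, and $\frac1{d+2}<D_*<\frac1d$. If $D<D_*$, there is $r=r(D)>0$ such that the stationary states are $G_0$ and the $G_\uu$ with $\uu\in\mathcal S:=r\,\mathbb S^{d-1}$. The latter are the minimizers of $\F$.
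\end{proposition}

From now on $D<D_*$ and $\F_*=\min\F$. Surin \cite[Theorems 1.1 and 1.2]{Surin} proved that if $\F[\fin]<\F[G_0]$, then $\uu_f$ has a limit $\uu_\infty\in\mathcal S$ and
\[
\EE(t):=D\,\HH[f(t)|G_{\uu_\infty}]+|\uu_f(t)-\uu_\infty|^2
\]
decays faster than any power of $t$. If moreover $\fin\in L^2(G_\uu^{-1})$ for all $\uu\in\mathcal S$, he obtained $\EE(t)=O(e^{-\beta t})$ for some $\beta>0$. The size of $\beta$ and the implicit constant are not determined there. Our main result removes the weighted condition and makes both quantities explicit. Let
\[
\gamma=\frac{\alpha}{1+\alpha}\Big(1-\frac D{D_*}\Big),\qquad
\sigma=\max\Big\{\frac D{D_*},\,1-\alpha\Big\},\qquad
\delta=\frac{\F[G_0]-\F[\fin]}{\F[G_0]-\F_*}.
\]
The letters $c,C$ always denote positive \emph{numerical} constants: they do not depend on $d$, $\alpha$, $D$ or $f$. We write $a\asymp b$ if $cb\le a\le Cb$.

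\begin{theorem}\label{thm1}
Let $d\ge2$, $\alpha>0$ and $0<D<D_*$. Let $f$ solve \eqref{PDE} with an initial probability density such that $\F[\fin]<\F[G_0]$. Then $\uu_f$ converges to some $\uu_\infty\in\mathcal S$ and, for all $t\ge0$,
\begin{align}
\EE(t)&\le C\,e^{-c\gamma(t-T)}\quad\text{with}\quad T=\frac{C}{\sigma\gamma}\log\frac{2+\alpha}{\delta D},\label{main1}\\
\EE(t)&\le \frac{C}{\sigma\delta}\,e^{-c\sigma\gamma t}.\label{main2}
\end{align}
\end{theorem}

Thus the rate does not deteriorate as $d\to\infty$, as $D\to0$, or in the Vicsek limit $\alpha\to\infty$. If $D\ge D_*/2$ or $\alpha\le1/2$, then \eqref{main2} reads $\EE(t)\le C\delta^{-1}e^{-c\gamma t}$. We also show that $r^2\asymp1-D/D_*$, so the rate is comparable to $\min\{1,\alpha\}$ times the square of the flock speed. Neither the rate nor the range of dimensions can be improved.

\begin{theorem}\label{thm2}
Let $\uu\in\mathcal S$.
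\begin{itemize}
\item[(i)] For all $d\ge2$, $\alpha>0$ and $D<D_*$, there is a datum $\fin\le2G_\uu$ with $\delta\ge1/2$ such that $\uu_\infty=\uu$ and $\liminf_{t\to\infty}e^{C\gamma t}\EE(t)>0$.
\item[(ii)] If $d=1$ and $\alpha>4$, there is $a=a(\alpha)>0$ such that, for small $D$, the same holds with $C\gamma$ replaced by $e^{-a/D}$.
\end{itemize}
\end{theorem}

When $\alpha\ge1$ and $D\to0$, the delay $T$ in \eqref{main1} is of order $D^{-1}\log(1/D)$. One may hope that no delay is needed. This is false, but a logarithmic one suffices.

\begin{theorem}\label{thm3}
Fix $d\ge2$, $\alpha>0$ and $\delta_0\in(0,1)$.
\begin{itemize}
\item[(i)] There are $a,b>0$, depending only on $d,\alpha,\delta_0$, such that $\EE(t)\le D^{-b}e^{-at}$ for all $t\ge0$, all $D\le D_*/2$ and all data with $\delta\ge\delta_0$.
\item[(ii)] If $\alpha>4$, there is $a'=a'(d,\alpha)>0$ such that, for all small $D$, some datum with $\delta\ge1/2$ satisfies $\EE(t)\ge a'$ for $0\le t\le\frac1{4\alpha}\log\frac1D$.
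\end{itemize}
\end{theorem}

We do not know whether the logarithmic delay of Theorem~\ref{thm3}\,(i) holds with constants independent of $d$ and $\alpha$.

The quadratic forms of the linearized equation are due to Li \cite{Li}. Local exponential convergence for McKean--Vlasov equations with several equilibria is proved by Monmarch\'e and Reygner \cite{MR}, and more recently in \cite{FZ}. Degenerate situations are treated in \cite{CJS,Mon}. For particle systems above the critical temperature, \cite{BBD} shows that the log-Sobolev constant vanishes linearly at the threshold. For the model on the sphere we refer to \cite{FL}. To our knowledge, the order of the rate for \eqref{PDE} throughout the polarized phase was not known.

Several ideas are borrowed. Splitting $\F$ into a relative entropy and a function of $\uu_f$ is the starting point of \cite{MR,Surin}. Our functional inequalities use a two-scale decomposition \cite{GOVW} in polar coordinates, as is customary for radial and nearly radial measures \cite{BJM,CGW}. Inequalities for von Mises--Fisher measures with control of the field were studied in \cite{ZQM,LMZ}; we prove the versions that we need. Section~\ref{sec:decay} uses coupling by change of measure \cite{ATW} and the decay of R\'enyi divergences \cite{VW}. Theorem~\ref{thm3}\,(i) rests on the instability of the antipodal point, which Morales and Poyato \cite{MP} exploited for the noiseless Kuramoto model.

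Section~\ref{sec:prelim} collects preliminary results. Section~\ref{sec:gibbs} shows how $\gamma$ arises from the Gibbs states, and Section~\ref{sec:ineq} proves dimension-free inequalities for these non-log-concave measures. The three theorems are proved in Sections~\ref{sec:decay}, \ref{sec:lin} and~\ref{sec:small}. Except in Section~\ref{sec:lin}, we assume that $d\ge2$. Recall that $dD<1$.

\section{Preliminary results.}\label{sec:prelim}

\subsection{Existence and Fisher information.}
The potential $\psi_\alpha$ is $(-\alpha)$-convex and the interaction is convex. By \cite[Theorem 11.2.8]{AGS}, a datum with finite free energy generates a unique gradient flow solution of \eqref{PDE}, along which $\F$ is absolutely continuous and
\begin{equation}\label{diss}
\frac{d}{dt}\F[f]=-\I,\qquad \I:=D^2\int\Big|\nabla\log\frac f{G_{\uu_f}}\Big|^2f,\qquad |\uu_f'|^2\le\I .
\end{equation}
The last bound follows from $\uu_f'=-D\int f\,\nabla\log(f/G_{\uu_f})$. The solution is positive and classical for $t>0$. It is the law of the diffusion
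\begin{equation}\label{SDE}
dV_t=\big(\uu_f(t)-a(V_t)V_t\big)dt+\sqrt{2D}\,dB_t,\qquad a(v):=\alpha|v|^2+1-\alpha .
\end{equation}

\subsection{Properties of the free energy.}
Let $E=\F[f]-\F_*$ and $E_0=\F[G_0]-\F_*$. Define $\V(|\uu|)=-D\log\mathcal Z(\uu)$ and $m(R)=\int v_1G_{Re_1}$. Then $\V'(R)=R-m(R)$, and expanding the square gives
\begin{equation}\label{split}
\F[f]=D\,\HH[f|G_\uu]-\tfrac12|\uu-\uu_f|^2+\V(|\uu|)\qquad\text{for all }\uu\in\R^d .
\end{equation}
In particular $\F[G_0]=\V(0)$, $\F_*=\V(r)$ and $\EE=E+\frac32|\uu_f-\uu_\infty|^2$.

\begin{lemma}\label{lem:length}
If $E(t)\le Ae^{-\beta t}$ for $t\ge t_1$, then $\uu_f$ converges to some $\uu_\infty\in\mathcal S$, and $\EE(t)\le(1+6/\beta)Ae^{-\beta t}$ for $t\ge t_1$.
\end{lemma}
\begin{proof}
An integration by parts gives $\int_t^\infty\I e^{\beta\tau/2}d\tau\le2Ae^{-\beta t/2}$. By \eqref{diss} and the Cauchy--Schwarz inequality, $(\int_t^\infty|\uu_f'|)^2\le4A\beta^{-1}e^{-\beta t}$. The limit lies in $\mathcal S$ because $\V(|\uu_f|)-\V(r)\le E\to0$.
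\end{proof}

\subsection{Classical inequalities.}
For a probability measure $\nu$, let $\Ent_\nu(F)=\int F\log(F/\int F\,d\nu)\,d\nu$. We say that $\nu$ satisfies $\mathrm P(K)$ if $K\Var_\nu(g)\le\int|\nabla g|^2d\nu$ for all $g$. It satisfies $\mathrm{LS}(K)$ if $K\Ent_\nu(g^2)\le2\int|\nabla g|^2d\nu$ for all $g$. We use the following facts from \cite[Chapter 5]{BGL}.

\begin{itemize}
\item A measure $e^{-U}dx$ on a convex set with $\nabla^2U\ge K$ satisfies $\mathrm P(K)$ and $\mathrm{LS}(K)$ (Bakry--\'Emery). The uniform measure on $\mathbb S^n$, $n\ge1$, satisfies $\mathrm{LS}(n)$.
\item $\mathrm{LS}(K)$ is stable under products. Adding to $U$ a function of oscillation $b$ changes $K$ into $Ke^{-b}$ (Holley--Stroock).
\item $\Ent_\nu(g^2)\le\Ent_\nu((g-\int g\,d\nu)^2)+2\Var_\nu(g)$ (Rothaus).
\item $\int F\ell\,d\nu\le\Ent_\nu(F)+\int F\,d\nu\,\log\int e^\ell d\nu$ (entropy inequality).
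\item Under $\mathrm{LS}(K)$, $\log\int e^\ell d\nu\le\|\ell\|_{\mathrm{Lip}}^2/(2K)$ if $\int\ell\,d\nu=0$ (Herbst).
\end{itemize}
We also use Borell's lemma: a real random variable $X$ with a log-concave density satisfies $\|X\|_{L^4}\le C\|X\|_{L^1}$.

\subsection{Bessel functions.}
For $n\ge2$ and $k\ge0$, let $Z_n(k)$ be the average of $e^{k\omega_1}$ over $\omega\in\mathbb S^{n-1}$. Then $A_n=Z_n'/Z_n$ and $A_n'$ are the mean and the variance of $\omega_1$ under the measure proportional to $e^{k\omega_1}d\omega$. Classical identities for Bessel functions \cite{Watson} give
\[
Z_n'=\frac kn\,Z_{n+2},\qquad A_n'=1-A_n^2-\frac{n-1}kA_n,\qquad Z_n(k)=\prod_i\Big(1+\frac{k^2}{z_i^2}\Big),
\]
where the $z_i$ are the positive zeros of $J_{n/2-1}$.

\begin{lemma}\label{lem:bessel}
The function $A=A_n$ is increasing, $A/k$ is decreasing, and
\[
\frac k{n+k}\le A\le\min\Big\{1,\frac kn\Big\},\qquad k^2A'\le\min\{k,n-1\}.
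\]
Moreover $N(k):=n-1+kA(k)$ satisfies $kN'\le N$ and $N\ge(n+k)/4$.
\end{lemma}
\begin{proof}
By the product formula, $A/k$ decreases strictly, starting from $1/n$. Hence $0<A'<A/k$, and $1=A'+A^2+(n-1)A/k\le A+nA/k$. Let $y=kA$ and $w=k^2A'<y\le k$. Then $ky'=y+w$ and $w=k^2-y^2-(n-1)y$, so that
\[
kw'=(n-1-2w)y+(3-n)w .
\]
At a point where $w=n-1$, this equals $(n-1)(3-n-y)$, which is negative since $y>n-1$. As $w(0)=0$, we get $w<n-1$. Finally $kN'=y+w\le N$ and $N\ge\frac n2+\frac{k^2}{n+k}\ge\frac{n+k}4$.
\end{proof}

\section{A detailed analysis of the Gibbs states.}\label{sec:gibbs}

It is useful to let the dimension vary. For $n\ge2$ and $R\ge0$, let $\langle\cdot\rangle_n$ be the average with respect to $e^{-(\phi(|v|^2)-Rv_1)/D}dv$ on $\R^n$. The variable $s=|v|^2$ has a density
\[
p_n(s)\propto s^{n/2-1}Z_n(R\sqrt s/D)\,e^{-\phi(s)/D},
\]
and $(\log p_n)''\le-\alpha/(2D)$ by the product formula. The Bakry--\'Emery criterion, applied to $p_n$ and, if $\alpha<1$, to the measure on $\R^n$, gives
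\begin{equation}\label{varup}
\alpha\Var_n(s)\le2D,\qquad(1-\alpha)\Var_n(s)\le4D\langle s\rangle_n .
\end{equation}
Integrating by parts against the vector fields $v$ and $sv$, we obtain
\begin{equation}\label{virial}
\langle\alpha s^2+(1-\alpha)s-Rv_1\rangle_n=nD,\qquad
\Cov_n\big(s,\ \alpha s^2+(1-\alpha)s-Rv_1\big)=2D\langle s\rangle_n .
\end{equation}
We set $\ab=\alpha/(1+\alpha)$, $\bar s(R)=\langle s\rangle_{d+2}$ and $\mu(R)=1+\alpha(\bar s(R)-1)$.

\begin{lemma}\label{lem:mu}
The function $\mu$ is positive and increasing, $m(R)=R/\mu(R)$ and $\mu(r)=1$. Moreover:
\begin{itemize}
\item[(i)] $r\le1$ and $dD+r\ge1/2$;
\item[(ii)] $\V(R)>\V(0)$ if $R>4$;
\item[(iii)] $\langle s\rangle_d\le25$ if $R\le4$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $Z_d'=kZ_{d+2}/d$, we have $\langle sv_1\rangle_d=m\bar s$. Hence the identity $\langle a(v)v_1\rangle_d=R$ reads $m\mu=R$, and $\mu(r)=1$. Letting $R\to0$ gives $\mu(0)=dD/\langle s\rangle_d>0$.

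In dimension $n$, the conditional mean of $v_1$ given $s$ is $\sqrt s\,A_n(R\sqrt s/D)$. It increases with $s$, so $\Cov_n(s,v_1)>0$ for $R>0$. With $n=d+2$, this shows that $\mu'>0$. With $n=d$, it gives $\bar s\ge\langle s\rangle_d\ge m^2$, that is,
\[
\V'(R)=R-m\ge\alpha m(m^2-1).
\]
It follows that $r\le1$ and that $\V'\ge-\min\{1,\alpha\}$ on $[0,1]$. We have $\V'\ge0$ on $[r,\infty)$. On $[3,\infty)$ we have $\V'\ge\min\{1,\alpha\}$, as is seen by separating the cases $m\le2$ and $m>2$. This proves (ii).

If $\langle s\rangle_n\ge1$, then \eqref{virial} yields $\langle s\rangle_n\le nD+R\langle s\rangle_n^{1/2}$. For $n=d$ this proves (iii). For $n=d+2$ and $R=r$ it gives $1\le(d+2)D+r$, which completes (i).
\end{proof}

\begin{proposition}\label{prop:mu}
Let $\kappa=m'(r)$. Then
\begin{gather}
\frac{\mu(R)-1}{R^2-r^2}\ge c\,\ab\quad\text{for }R\in[0,4],\ R\ne r,\label{secant}\\
1-\kappa\ \asymp\ 1-\mu(0)\ \asymp\ \ab\,r^2\ \asymp\ \gamma .\label{sizes}
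\end{gather}
\end{proposition}
\begin{proof}
\emph{Step 1: the slope of $\mu$.} We work in dimension $d+2$. We have $\mu'=\frac\alpha D\Cov(s,j(s))$ with $j(s)=\sqrt s\,A_{d+2}(R\sqrt s/D)$. By Lemma~\ref{lem:bessel}, $j/\sqrt s$ increases and $j/s$ decreases. Hence the quotient $(j(s)-j(\bar s))/(s-\bar s)$ lies in $[0,j(\bar s)/\bar s]$, and it is at least $j(\bar s)/(2\bar s)$ when $s<\bar s$. By Borell's lemma,
\[
\langle(\bar s-s)_+^2\rangle\ge\tfrac14\langle|s-\bar s|\rangle^2\ge c\Var(s).
\]
So $\Cov(s,j)\asymp\Var(s)\,j(\bar s)/\bar s$, and Lemma~\ref{lem:bessel} gives
\begin{equation}\label{slope}
\mu'(R)\asymp\frac{\alpha\Var(s)}{D}\,\frac{R}{dD+R\sqrt{\bar s}} .
\end{equation}
If $\bar s\le2$, then \eqref{varup} gives $\alpha\Var(s)\le C\ab D$. Conversely, Borell's lemma gives
\[
\Cov(s,s^2)=\langle(s-\bar s)^2(s+\bar s)\rangle\le C\bar s\Var(s).
\]
By \eqref{virial} and $\Cov(s,v_1)\ge0$, we get $2D\bar s\le(C\alpha\bar s+1)\Var(s)$. Thus $\alpha\Var(s)\asymp\ab D$ if $\bar s\in[\frac12,2]$.

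\emph{Step 2: comparison with $r^2$.} Let $R\le4$. If $\bar s(R)\in[\frac12,2]$, the same is true between $R$ and $r$, and \eqref{secant} follows by integrating \eqref{slope}. Otherwise $|\mu(R)-1|\ge\alpha/2$, and \eqref{secant} is clear.

In particular $1-\mu(0)\ge c\ab r^2$. If $dD\ge1/4$, the reverse inequality follows by integrating \eqref{slope} over $[0,r]$. If $dD<1/4$, it follows from $r\ge1/4$ and $1-\mu(0)\le\min\{1,\alpha\}$. Also $1-\kappa=r\mu'(r)\asymp\ab r^2$, since $dD+r\asymp1$.

\emph{Step 3: comparison with $1-D/D_*$.} Take $R=0$ and let $D$ vary. Since $D^2\partial_D\langle s\rangle_n=\Cov_n(s,\phi)$, the second identity in \eqref{virial} gives
\begin{equation}\label{dD}
D\,\partial_D\log\langle s\rangle_n=\frac12+\frac{(1-\alpha)\Var_n(s)}{4D\langle s\rangle_n}.
\end{equation}
By definition of $D_*$, we have $\bar s(0)=\mu(0)=1$ at $D=D_*$.

If $\alpha\le1$, take $n=d+2$. By \eqref{varup}, the right-hand side of \eqref{dD} lies in $[\frac12,\frac32]$. So $(D/D_*)^{3/2}\le\bar s(0)\le(D/D_*)^{1/2}$, and $1-\mu(0)=\alpha(1-\bar s(0))\asymp\gamma$.

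If $\alpha>1$, take $n=d$. From $\int_0^\infty p_d'\le0$ and $d\ge2$ we get $\langle\phi'\rangle_d\ge0$, that is, $\alpha\langle s\rangle_d\ge\alpha-1$. By \eqref{varup}, the right-hand side of \eqref{dD} now lies in $[0,\frac12]$. As $\mu(0)=dD/\langle s\rangle_d$, we obtain $D/D_*\le\mu(0)\le(D/D_*)^{1/2}$. Again $1-\mu(0)\asymp\gamma$.
\end{proof}

\section{Log-Sobolev and Poincar\'e inequalities.}\label{sec:ineq}

Perturbing a convex potential gives constants for $G_\uu$ which are exponentially small in $1/D$ when $\alpha>1$. This section proves the following bounds instead.

\begin{proposition}\label{prop:ineq}
If $|\uu|\le4$, then $G_\uu$ satisfies $\mathrm P\big(c\,(d+|\uu|/D)\big)$ and $\mathrm{LS}(c\,\sigma/D)$.
\end{proposition}

\subsection{Inequalities on an interval.}

\begin{lemma}\label{lem:1d}
Let $\nu\propto e^{-U}dx$ be a probability measure on an interval. Assume that $U$ is locally Lipschitz in the interior, decreases to the left of a point $x_0$, increases to its right, and that $U(x_0)=0$. The point $x_0$ may be an endpoint.
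\begin{itemize}
\item[(i)] If $U'(x)/(x-x_0)\ge K$ a.e., then $\nu$ satisfies $\mathrm P(K)$.
\item[(ii)] If $U'^2\ge2KU$ a.e., then $\nu$ satisfies $\mathrm{LS}(K)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $x>x_0$ we have $(g(x)-g(x_0))^2\le(x-x_0)\int_{x_0}^xg'^2$ and $\int_{z>x}(z-x_0)e^{-U(z)}dz\le e^{-U(x)}/K$. The same holds on the other side. Fubini's theorem gives $K\int(g-g(x_0))^2d\nu\le\int g'^2d\nu$.

(ii) The function $y=\operatorname{sign}(x-x_0)\sqrt{2U}$ satisfies $y'\ge\sqrt K$. Let $\varphi$ and $\Psi$ be the density and the tail function of the standard Gaussian law. The density of $\nu$ is $p=b\sqrt K\,\varphi(y)$ for some constant $b$. Changing variables shows that $b\ge1$, and that the mass $q$ of the side of $x$ not containing $x_0$ is at most $b\,\Psi(|y|)$. The function $J=\varphi\circ\Psi^{-1}$ is concave, symmetric about $\frac12$, and increasing on $[0,\frac12]$. Therefore
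\[
J(q)\le b\,J(q/b)\le b\,J(\Psi(|y|))=p/\sqrt K .
\]
The increasing map which sends the Gaussian law to $\nu$ has derivative $J(q)/p$. It is thus $K^{-1/2}$-Lipschitz, and it transports the Gaussian inequality $\mathrm{LS}(1)$ to $\mathrm{LS}(K)$.
\end{proof}

\subsection{Inequalities on the sphere.}
Let $\nu_k\propto e^{k\omega_1}d\omega$ be the von Mises--Fisher measure on $\mathbb S^{d-1}$, and let $A=A_d$.

\begin{lemma}\label{lem:sphere}
The measure $\nu_k$ satisfies $\mathrm P((d+k)/5)$ and $\mathrm{LS}(cd)$. Moreover, for $F\ge0$,
\begin{equation}\label{cov}
k\,\Cov_{\nu_k}(F,\omega_1)^2\le6\,\Ent_{\nu_k}(F)\int F\,d\nu_k .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $k>0$. Write $\omega=(\cos\theta,\sin\theta\,\zeta)$ with $\zeta\in\mathbb S^{d-2}$, and $x=\cos\theta$.

\emph{Poincar\'e inequality.} Expand in spherical harmonics in $\zeta$; for $d=2$ this means even and odd parts. The Dirichlet form increases with the degree. So the spectral gap of $-\Delta-k\nabla\omega_1\cdot\nabla$ is attained by a function $\omega_2\,p(x)$ or $g(x)$, with $p$ or $g$ smooth on $[-1,1]$. Then $p$ is an eigenfunction of $H_1$, or $g'$ is an eigenfunction of $H_2$, with the same eigenvalue, where
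\[
H_j=-(1-x^2)\partial_x^2-\big(k(1-x^2)-(d+1)x\big)\partial_x+d-1+jkx .
\]
These operators are symmetric in $L^2((1-x^2)^{(d-1)/2}e^{kx}dx)$. Conjugation by $e^{kx/2}$ turns $H_j$ into
\[
-(1-x^2)\partial_x^2+(d+1)x\,\partial_x+d-1+\tfrac{k^2}4(1-x^2)-\tfrac{bk}2x,\qquad b=d+1-2j .
\]
The infimum of the Rayleigh quotient of this operator is a concave and even function of $b$. Since $|d-3|\le d-1$, it suffices to bound $H_1$ from below.

Choose $z>1$ with $k(z^2-1)=(d+1)z$. Let $p_0=1/(z+x)$ and $\xi=(1+zx)/(z+x)$. Using $z\xi-1=(z^2-1)xp_0$ and $1-\xi^2=(z^2-1)(1-x^2)p_0^2$, we compute
\[
\frac{H_1p_0}{p_0}=d-1+k\xi-\frac{(d+1)(z\xi-1)+2(1-\xi^2)}{z^2-1}
=d-1+\frac{d-1+2\xi^2}{z^2-1}\ge\frac{(d-1)z^2}{z^2-1}.
\]
As $p_0>0$, the right-hand side is a lower bound for $H_1$. It exceeds both $d-1\ge d/2$ and $\frac{d-1}{d+1}k\ge k/3$, hence also $(d+k)/5$.

\emph{Log-Sobolev inequality.} Let $d\ge3$. The law of $\theta$ has potential $U=-\frac{d-2}2\log(1-x^2)-kx$, which is convex in $x$. If $x_0$ is its minimizer, then
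\[
(1-x^2)|\partial_xU|=(d-2)\,|x-x_0|\,\frac{1+xx_0}{1-x_0^2}\ge\frac{d-2}2|x-x_0| .
\]
Hence $(\partial_\theta U)^2\ge\frac{d-2}2|\partial_xU||x-x_0|\ge\frac{d-2}2(U-\min U)$. We apply Lemma~\ref{lem:1d}\,(ii) and take the product with $\mathbb S^{d-2}$, noting that $|\nabla g|^2\ge|\partial_\theta g|^2+|\nabla_\zeta g|^2$.

Let $d=2$. For $k\le1$, the Holley--Stroock lemma applies directly. For $k\ge1$, we apply it to
\[
U=k(1-\cos\theta)+\big(1-\sqrt k(\pi-|\theta|)\big)_+\quad\text{on }(-\pi,\pi).
\]
Here $U'^2\ge U$ for $|\theta|\le\pi/2$, while $|U'|\ge\frac2\pi\sqrt k$ and $U\le3k$ elsewhere. So Lemma~\ref{lem:1d}\,(ii) applies.

\emph{Proof of \eqref{cov}.} Assume $\int F\,d\nu_k=1$ and let $b=\Cov_{\nu_k}(F,\omega_1)\in[-2,2]$. Since $A'\le2/k$ on $[k/2,\infty)$, the entropy inequality with $\ell=\lambda(\omega_1-A(k))$ gives $\Ent(F)\ge\lambda b-\lambda^2/k$ for $|\lambda|\le k/2$. Take $\lambda=kb/4$.
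\end{proof}

\subsection{Inequalities on a ball.}
The potential of $G_\uu$ is not convex in $v$, but its radial part is convex in $|v|^2$. This is all that we use.

\begin{lemma}\label{lem:ball}
Let $W$ be convex and $C^1$ on $[0,L^2]$, and let $h\ge0$. The measure $\pi\propto e^{-W(|v|^2)+hv_1}dv$ on the ball $B_L$ satisfies $\mathrm P(c\,(d+hL)/L^2)$ and $\mathrm{LS}(c\,d/L^2)$.
\end{lemma}
\begin{proof}
Write $v=\rho\,\omega$, $s=\rho^2$ and $k=h\rho$. Given $\rho$, the law of $\omega$ is $\nu_k$. The law $\pi_1$ of $\rho$ has a potential $U$ with $\rho\,U'=2sW'(s)-N$, where $N=d-1+kA(k)$. We denote by $\bar g(\rho)$ the $\nu_k$-average of $g$, so that
\begin{equation}\label{gbar}
\bar g'=\overline{\partial_\rho g}+h\Cov_{\nu_k}(g,\omega_1).
\end{equation}

\emph{Poincar\'e inequality.} By Lemma~\ref{lem:bessel}, $N/\rho$ is nonincreasing, so $U'/\rho$ is increasing. Let $\rho_0\in(0,L]$ minimize $U$, and let $N_0$ be the value of $N$ there. Since $W'$ is nondecreasing,
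\[
\frac{|U'(\rho)|}\rho\ge\Big|\frac N{\rho^2}-\frac{N_0}{\rho_0^2}\Big|\ge\frac{N_0}{\rho_0}\Big|\frac1\rho-\frac1{\rho_0}\Big| .
\]
By Lemma~\ref{lem:1d}\,(i), $\pi_1$ satisfies $\mathrm P(N_0/\rho_0^2)$, and $N_0/\rho_0^2\ge N(hL)/L^2\ge(d+hL)/(4L^2)$. By Lemma~\ref{lem:sphere},
\[
\Var_{\nu_k}(g)\le\frac{5\rho^2}{d+k}\,\overline{|\nabla g|^2}\le\frac{5L^2}{d+hL}\,\overline{|\nabla g|^2}.
\]
As $k^2A'\le k$, we also have $h^2\Cov_{\nu_k}(g,\omega_1)^2\le h^2A'\Var_{\nu_k}(g)\le5\,\overline{|\nabla g|^2}$. We conclude with \eqref{gbar} and $\Var_\pi(g)=\int\Var_{\nu_k}(g)\,d\pi_1+\Var_{\pi_1}(\bar g)$.

\emph{A weighted radial inequality.} We claim that
\begin{equation}\label{weighted}
\Ent_{\pi_1}(w^2)\le CL^2\int\frac{w'^2}{d+k}\,d\pi_1 .
\end{equation}
In the variable $z$ defined by $dz=\sqrt{d+k}\,d\rho$, the potential of $\pi_1$ is $\tilde U=U+\frac12\log(d+k)$. We have
\[
\partial_s\tilde U=W'(s)-\frac M{2s},\qquad M=N-\frac k{2(d+k)} .
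\]
Since $N\ge1+\frac{k^2}{d+k}\ge\frac{3k}{2(d+k)}$, we have $M\ge\frac23N\ge\frac{d+k}6$. Moreover $kM'\le kN'\le N\le\frac32M$. So $Ms^{-3/4}$ is nonincreasing, and $\tilde U$ is convex in $s$. If $s_0\le L^2$ is its minimizer, it follows that
\[
|\partial_s\tilde U|\ge\frac M{2s}\Big|1-\Big(\frac s{s_0}\Big)^{1/4}\Big|\ge\frac{M\,|s-s_0|}{8\,s\,L^2}.
\]
Therefore
\[
(\partial_z\tilde U)^2=\frac{4s\,(\partial_s\tilde U)^2}{d+k}\ge\frac{|\partial_s\tilde U||s-s_0|}{12L^2}\ge\frac{\tilde U-\min\tilde U}{12L^2},
\]
and Lemma~\ref{lem:1d}\,(ii) gives \eqref{weighted}.

\emph{Log-Sobolev inequality.} Let $F=g^2$. By Lemma~\ref{lem:sphere}, $\Ent_{\nu_k}(F)\le Cd^{-1}\rho^2\,\overline{|\nabla g|^2}$. With \eqref{gbar} and \eqref{cov}, this gives
\[
\frac{\bar F'^2}{\bar F}\le8\,\overline{|\nabla g|^2}+\frac{12k}{\rho^2}\Ent_{\nu_k}(F)\le C\,\frac{d+k}d\,\overline{|\nabla g|^2}.
\]
We conclude with \eqref{weighted} for $w^2=\bar F$ and $\Ent_\pi(F)=\int\Ent_{\nu_k}(F)\,d\pi_1+\Ent_{\pi_1}(\bar F)$.
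\end{proof}

\subsection{Proof of Proposition \ref{prop:ineq}.}
Let $G=G_\uu$ and $h=|\uu|/D$, so that $D\le5/(d+h)$. By Lemma~\ref{lem:mu}\,(iii), $G(B_8)\ge1/2$.

In $\phi=\frac\alpha4(s-1)^2+\frac s2-\frac\alpha4$, replace $(s-1)^2$ by $(s-1)_+^2$. This yields a density $\tilde G\ge G$, equal to $G$ outside $B_1$, whose potential is $D^{-1}$-convex. Its mass $M$ is at least $1$, and $\tilde G/M$ satisfies $\mathrm{LS}(1/D)$. For $w$ vanishing on $B_8$, we deduce that
\begin{equation}\label{outer}
\log2\int w^2G\le\Ent_G(w^2)\le M\Ent_{\tilde G/M}(w^2)\le2D\int|\nabla w|^2G .
\end{equation}
The first inequality is Jensen's. Let $\chi=\min\{1,(|v|-8)_+\}$, and let $b$ be the $G$-average of $g$ over $B_9$. Lemma~\ref{lem:ball} gives
\[
\int_{B_9}(g-b)^2G\le\frac C{d+h}\int|\nabla g|^2G .
\]
By \eqref{outer} with $w=\chi(g-b)$, the same bound holds outside $B_9$. This is the Poincar\'e inequality.

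Next let $w=g-\int gG$, $w_1=w\cos(\pi\chi/2)$ and $w_2=w\sin(\pi\chi/2)$. Rothaus' lemma and the subadditivity of the entropy give
\[
\Ent_G(g^2)\le\Ent_G(w_1^2)+\Ent_G(w_2^2)+2\Var_G(g).
\]
By Lemma~\ref{lem:ball} and $G(B_9)\ge1/2$, we have $\Ent_G(w_1^2)\le\frac Cd\int|\nabla w_1|^2G+\log2\int w_1^2G$. Using \eqref{outer} for $w_2$, and then the Poincar\'e inequality, we obtain $\mathrm{LS}(cd)$. Finally $d\ge1/(2D_*)$, and $G$ satisfies $\mathrm{LS}((1-\alpha)/D)$ when $\alpha<1$. \qed

\section{A rate of decay for the free energy and proof of Theorem \ref{thm1}.}\label{sec:decay}

\subsection{A logistic inequality.}

\begin{proposition}\label{prop:logistic}
We have $c\gamma r^2\le E_0\le C\gamma$. Every probability density with $E\le E_0$ satisfies $|\uu_f|\le4$ and
\begin{equation}\label{logistic}
|\uu_f|^2\ge c\,r^2\Big(1-\frac E{E_0}\Big),\qquad
D\,\HH[f|G_{\uu_f}]\ge c\,\gamma\,E\Big(1-\frac E{E_0}\Big),\qquad
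\I\ge c\,\sigma\gamma\,E\Big(1-\frac E{E_0}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Write $\uu_f=Re$ with $|e|=1$. By \eqref{split}, $\V(R)\le\V(0)$, so $R\le4$ by Lemma~\ref{lem:mu}. For $R_0,R_1\ge0$, the entropy inequality and the monotonicity of $\mu$ give
\[
D\,\HH[f|G_{R_0e}]\ge(R_1-R_0)R-\int_{R_0}^{R_1}m\ge(R_1-R_0)R-\frac{R_1^2-R_0^2}{2\mu(R_0)} .
\]
Choosing $R_1=R\,\mu(R_0)$, we get
\begin{equation}\label{dual}
D\,\HH[f|G_{R_0e}]\ge\frac{(R\,\mu(R_0)-R_0)^2}{2\mu(R_0)} .
\end{equation}

Take $R_0=0$. By \eqref{split} and \eqref{sizes}, $E_0-E\le\frac12(1-\mu(0))R^2\le C\gamma R^2$. For a minimizer $f$, this gives $E_0\le C\gamma$. On the other hand, by \eqref{secant},
\[
E_0=\int_0^rx\Big(\frac1{\mu(x)}-1\Big)dx\ge\int_0^rx\,(1-\mu(x))\,dx\ge c\,\ab r^4\ge c\,\gamma r^2 .
\]
The first inequality in \eqref{logistic} follows.

The other two are trivial if $E=E_0$, so we may assume $R>0$. By the monotonicity of $\mu$, \eqref{secant}, and \eqref{dual} with $R_0=R$,
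\[
\V(R)-\V(r)=\int_r^Rx\Big(1-\frac1{\mu(x)}\Big)dx\le\frac{(R^2-r^2)(\mu(R)-1)}{2\mu(R)}\le\frac C{\ab R^2}\,D\,\HH[f|G_{\uu_f}] .
\]
Since $E=D\HH[f|G_{\uu_f}]+\V(R)-\V(r)$, we get $D\HH[f|G_{\uu_f}]\ge c\,\ab R^2E$. With $\ab r^2\asymp\gamma$, this gives the second inequality. Proposition~\ref{prop:ineq} gives the third.
\end{proof}

\subsection{From the log-Sobolev to the Poincar\'e constant.}
The factor $\sigma$ in \eqref{logistic} comes from the log-Sobolev inequality. To remove it for large times, we consider a solution with $\delta>0$ and the quantities
\[
G=G_{\uu_f(t)},\qquad F=\frac fG,\qquad X=\int(F-1)^2G,\qquad Y=\log\int F^2G=\log(1+X).
\]

\begin{lemma}\label{lem:reg}
For $t\ge3/\alpha$ and $p>1$, we have $\log\int F^pG\le\dfrac{3p(p-1)(3\alpha+8)^2}{4\alpha D}$.
\end{lemma}
\begin{proof}
Let $V$ solve \eqref{SDE}. On $[t-3/\alpha,t]$, let $\tilde V$ start from an independent variable of law $G_{\uu_f(t)}$. It solves the same equation with the same noise, plus the drift $3\alpha(V-\tilde V)/|V-\tilde V|$ until the two processes meet. Afterwards $\tilde V=V$. Since $(|x|^2x-|y|^2y)\cdot(x-y)\ge\frac14|x-y|^4$, the distance $z=|V-\tilde V|$ satisfies
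\[
z'\le\alpha\big(z-\tfrac14z^3-3\big)\le-\alpha\big(1+\tfrac18z^3\big)
\]
as long as it is positive. As $\int_0^\infty(1+z^3/8)^{-1}dz<3$, we have $\tilde V_t=V_t$.

The drift of $\tilde V$ differs from $\uu_f(t)-a(\tilde V)\tilde V$ by an adapted process bounded by $3\alpha+8$. By Girsanov's theorem, there is a probability $\mathbb Q$ under which $\tilde V$ is stationary with law $G_{\uu_f(t)}$, and $\log\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^p$ is at most the stated bound. Since $F(\tilde V_t)=\mathbb E_{\mathbb Q}[d\mathbb P/d\mathbb Q\mid\tilde V_t]$, Jensen's inequality concludes.
\end{proof}

\begin{lemma}\label{lem:late}
For $t\ge3/\alpha$, we have $Y'\le-c\sigma Y+CD^{-3}\I$. If $t_1\ge3/\alpha$ and $E(t_1)\le\min\{D^3,E_0/2\}$, then
\[
E(t)\le C\big(DX(t_1)+E(t_1)\big)\,e^{-c\gamma(t-t_1)}\qquad\text{for }t\ge t_1 .
\]
\end{lemma}
\begin{proof}
We have $\partial_tf=D\,\nabla\cdot(G\nabla F)$ and $\partial_tG=\ell G$, where $\ell=D^{-1}\uu_f'\cdot(v-\int vG)$. Hence
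\begin{equation}\label{X}
X'=-2D\int|\nabla F|^2G-\int\ell F^2G .
\end{equation}
To justify this identity, insert the square of a cut-off function. The error terms vanish in the limit by Lemma~\ref{lem:reg}.

By Proposition~\ref{prop:ineq}, $G$ satisfies $\mathrm{LS}(K)$ for a numerical $K$. Apply the entropy inequality to $\pm4\ell/(KD)$, then $\mathrm{LS}(K)$ and Herbst's bound. As $|\uu_f'|^2\le\I$, we get for every $w$
\begin{equation}\label{ell}
\Big|\int\ell w^2G\Big|\le\frac D2\int|\nabla w|^2G+M\,\I\int w^2G,\qquad M:=\frac2{K^2D^3} .
\end{equation}
Take $w=F$. By Proposition~\ref{prop:ineq} and Jensen's inequality, $D\int|\nabla F|^2G\ge c\sigma\Ent_G(F^2)\ge c\sigma Ye^Y$. This proves the first claim.

For $t\ge t_1$, \eqref{logistic} gives $|\uu_f|\ge cr$, so $dD+|\uu_f|\ge c$ and $G$ satisfies $\mathrm P(c/D)$. In particular $\int\ell^2G\le C\I/D$. Write $F^2=1+2(F-1)+(F-1)^2$ in \eqref{X} and use \eqref{ell} with $w=F-1$. We obtain
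\[
X'\le-cX+M\I X+C\I/D .
\]
Since $E'=-\I$ and $ME\le C$, there is a numerical $C_1\ge1$ such that $\mathcal L=DXe^{ME}+C_1E$ satisfies $\mathcal L'\le-cDXe^{ME}$. By \eqref{logistic}, $DX\ge D\HH[f|G]\ge c\gamma E$. So $\mathcal L'\le-c\gamma\mathcal L$, which proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}.}
By \eqref{diss} and \eqref{logistic}, $y=E/E_0$ satisfies $y'\le-c\sigma\gamma\,y(1-y)$ and $y(0)=1-\delta$. Hence
\begin{equation}\label{Edecay}
E(t)\le\frac{E_0}\delta\,e^{-c\sigma\gamma t}\le\frac{C\gamma}\delta\,e^{-c\sigma\gamma t}.
\end{equation}
Lemma~\ref{lem:length} gives the convergence of $\uu_f$ and \eqref{main2}. If $\alpha\le1/2$, then $\sigma\ge1/2$ and \eqref{main1} follows.

Let $\alpha\ge1/2$ and $t_0=\frac C{\sigma\gamma}\log\frac{2+\alpha}{\delta D}$, with $C$ large. Then $t_0\ge3/\alpha$. By \eqref{Edecay}, $E(t_0)\le\min\{c_0\gamma D^3,E_0/2\}$, where $c_0$ is as small as we wish. Lemmas~\ref{lem:reg} and~\ref{lem:late} give
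\[
Y(t)\le\frac{C\alpha}D\,e^{-c\sigma(t-t_0)}+\frac\gamma2\qquad\text{for }t\ge t_0 .
\]
Since $\log(1/\gamma)\le1/\gamma$, there is $t_1\in[t_0,Ct_0]$ with $Y(t_1)\le\gamma$, and so $X(t_1)\le2\gamma$. By Lemma~\ref{lem:late}, $E(t)\le C\gamma e^{-c\gamma(t-t_1)}$ for $t\ge t_1$. Lemma~\ref{lem:length} gives \eqref{main1} for $t\ge t_1$. For $t\le t_1$ it holds because $\EE\le C$. \qed

\section{Linearization and proof of Theorem \ref{thm2}.}\label{sec:lin}

Here $d\ge1$, $\uu=re_1$ and $G=G_\uu$. Recall that $\Var_G(v_1)=D\kappa$. We have $\kappa<1$, by \eqref{sizes} if $d\ge2$ and by \cite[Lemma 3.3]{Surin} if $d=1$.

Let $\mathcal X$ be the space of functions in $L^2(G)$ with zero mean which are invariant under $(v_2,\dots,v_d)\mapsto-(v_2,\dots,v_d)$. For $g\in\mathcal X$, the vector $b_g=\int vgG$ is parallel to $e_1$, and $|b_g|^2\le D\kappa\|g\|^2$, where $\|\cdot\|$ is the norm of $L^2(G)$. Following \cite{Li}, we set
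\[
Q_1[g]=D\|g\|^2-|b_g|^2\ge D(1-\kappa)\|g\|^2,\qquad Q_2[g]=\int|D\nabla g-b_g|^2G,\qquad\lambda=\inf_{\mathcal X}\frac{Q_2}{Q_1}.
\]
The embedding $H^1(G)\subset L^2(G)$ is compact, so the infimum is attained at some $\varphi$. If $Q_2[g]=0$, then $g$ is a multiple of $v_1-r$, and $\kappa\ne1$ forces $g=0$. Thus $\lambda>0$.

\begin{lemma}\label{lem:slow}
There is a datum $\fin\le2G$ with $\delta\ge1/2$ such that $\uu_\infty=\uu$ and $\liminf_{t\to\infty} e^{2\lambda t}\EE(t)>0$.
\end{lemma}
\begin{proof}
In this proof, $C'$ may depend on $d$, $\alpha$ and $D$. Choose a bounded $w_0\in\mathcal X$ with $Q_1(w_0,\varphi)=1$, and let $\fin=G(1+\epsilon w_0)$. For small $\epsilon$, we have $0\le\fin\le2G$ and $\delta\ge1/2$.

Write $f=G(1+g)$. The symmetry is preserved by uniqueness, and $g$ is locally bounded in time in $L^2(G)$ by Girsanov's theorem. The equation reads $\partial_tf=\nabla\cdot[G(D\nabla g-b_g-b_g\,g)]$. A cut-off argument shows that $g\in L^2_{\mathrm{loc}}([0,\infty);H^1(G))$ and that, for $w\in\mathcal X\cap H^1(G)$,
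\[
Q_1(\partial_tg,w)=-Q_2(g,w)+b_g\cdot\int g\,(D\nabla w-b_w)\,G .
\]
The last term is bounded by $C'Q_1[g]\,Q_2[w]^{1/2}$.

With $w=g$, we get $\frac12Q_1[g]'\le-Q_2[g]\,(1-C'Q_1[g]^{1/2})$. Hence $Q_1[g]\le C'\epsilon^2e^{-2\lambda t}$ for small $\epsilon$, and $\uu_\infty=\uu$. With $w=\varphi$, we find that $y=Q_1(g,\varphi)$ satisfies $|y'+\lambda y|\le C'\epsilon^2e^{-2\lambda t}$ and $y(0)=\epsilon$. So $y\ge\frac\epsilon2e^{-\lambda t}$.

Now $y=\int(D\varphi-b_\varphi\cdot v)\,g\,G$ and $\|g\|\le C'\epsilon e^{-\lambda t}$. If $w$ is bounded and close enough to $D\varphi-b_\varphi\cdot v$ in $L^2(G)$, we therefore have $\int w\,(f-G)\ge\frac\epsilon4e^{-\lambda t}$. The Csisz\'ar--Kullback inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma~\ref{lem:slow}, it remains to bound $\lambda$ from above.

(i) The function $v_1-r$ gives $\lambda\le(1-\kappa)/\kappa$. By \eqref{sizes}, this is at most $C\gamma$ if $\kappa\ge1/2$.

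If $\kappa\le1/2$, then $\gamma\ge c$ and it suffices to show that $\lambda\le C$. Integrating $(v_1\partial_2-v_2\partial_1)(v_2G)$ gives $\int v_2^2G=D$. So $g=v_2^2-D$ belongs to $\mathcal X$, and
\[
Q_1[g]\ge\tfrac12D\|g\|^2,\qquad Q_2[g]\le8D^3+D\|g\|^2 .
\]
Let $z=\sqrt D/2$ and $q=G(\{|v_2|\le z\})$. Apply $\mathrm P(c/D)$ to the odd function $\max\{-z,\min\{v_2,z\}\}$. This gives $z^2(1-q)\le CDq$, so $q\ge c$. Therefore $\|g\|^2\ge cD^2$ and $\lambda\le C$.

(ii) Here $c',C'$ depend on $\alpha$. As $D\to0$ we have $r\to1$ by \cite{BCCD}. The derivative of $\phi(v^2)-v$ is $(v-1)(\alpha v^2+\alpha v+1)$. For $\alpha>4$, this potential has its global minimum at $1$, a local minimum at some $x_-$, and a local maximum at some $x_\circ\in(x_-,0)$.

Let $w$ be a smooth function with values in $[0,1]$, equal to $1$ to the left of a small neighborhood of $x_\circ$ and to $0$ to its right. Let $q=\int wG$ and $g=w-q$. For small $D$, Laplace's method gives
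\[
q\le e^{-c'/D},\qquad\int w'^2G\le q\,e^{-c'/D},\qquad\|g\|^2\ge q/2,\qquad|b_g|\le C'q .
\]
Hence $Q_1[g]\ge Dq/4$ and $Q_2[g]\le C'qe^{-c'/D}$, which proves the claim.
\end{proof}

\section{Small noise and proof of Theorem \ref{thm3}.}\label{sec:small}

In this section, $c'$, $C'$ and the $O(\cdot)$ terms depend on $d$, $\alpha$ and $\delta_0$. By Theorem~\ref{thm1}, we may assume that $D$ is small. We write $\uu_t=\uu_f(t)$ and $e_t=\uu_t/|\uu_t|$. By \eqref{logistic}, $R_0\le|\uu_t|\le4$ for all $t$, with $R_0=c\sqrt{\delta_0}$.

\subsection{The frozen flow.}
Let $R_0\le|\uu|\le4$ and $e=\uu/|\uu|$. The critical points of $\Phi_\uu=\phi(|v|^2)-\uu\cdot v$ lie on the axis $\R e$. Exactly one of them, $v_\uu$, lies on the positive half-axis. It is the unique global minimizer, and $\nabla^2\Phi_\uu(v_\uu)\ge a(v_\uu)>0$.

By compactness, there is a ball $\Omega_\uu\subset\{v\cdot e>0\}$, centered at $v_\uu$ and with a radius independent of $\uu$, on which $\nabla^2\Phi_\uu\ge c'$. The complement of any ball of fixed radius centered at $v_\uu$ has $G_\uu$-mass at most $e^{-c'/D}$, uniformly in $\uu$.

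Choose $x_0>0$ such that $|a(v)v|\le R_0/2$ for $|v|\le x_0$. Every trajectory of $v'=\uu-a(v)v$ converges to a critical point. Off the axis, its angle with $e$ decreases. Hence $v_\uu$ attracts every point outside the half-line $\{xe:x<-x_0\}$.

\subsection{Escape from the antipodal region.}

\begin{lemma}\label{lem:escape}
There is $\eta=\eta(d,\alpha,\delta_0)>0$ such that, if $t\ge t_0$ and $E(t_0)-E(t)\le\eta^2$, then
\[
q(t):=\int_{\R^d\setminus\Omega_{\uu_t}}f(t)\le C'D^{-d/4}e^{-c'(t-t_0)}+C'(1+t-t_0)\,e^{-c'/D}.
\]
\end{lemma}
\begin{proof}
We choose a small $\epsilon$, then a time $T_1$, then a small $\eta\le1$. We may assume $t\ge t_0+T_1+3$. By \eqref{diss}, $\int_{t_0}^t|\uu_\tau'|^2d\tau\le\eta^2$. Let $\mathcal G$ be the event that $\sqrt{2D}\,|B_\tau-B_{\tau'}|\le\eta$ whenever $\tau,\tau'\in[t_0,t]$ and $|\tau-\tau'|\le1$. Its complement has probability at most $C'(1+t-t_0)e^{-c'/D}$.

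\emph{Step 1: a path which misses $\Omega_{\uu_t}$ has stayed near the negative axis.} On $\mathcal G$ and for $\tau\ge t_0+1$, the process $\hat V=V-\sqrt{2D}(B-B_{\tau-1})$ satisfies $|\hat V|'\le C'-c'|\hat V|^3$ on $[\tau-1,\tau]$. So $|V_\tau|\le L$, where $L$ depends only on $\alpha$. Define
\[
\mathcal T_\uu=\big\{|v|\le L:\ v\cdot e<-x_0,\ |v-(v\cdot e)e|<\epsilon\big\}.
\]
The set $\bar B_L\setminus\mathcal T_\uu$ is compact and attracted by $v_\uu$. There is thus $T_1$, independent of $\uu$, such that the frozen flow maps it into the ball concentric with $\Omega_\uu$ and of half its radius at all times larger than $T_1$.

By Gr\"onwall's lemma, the following holds on $\mathcal G$ if $\eta$ is small. If $\tau\ge t_0+1$ and $V_\tau\notin\mathcal T_{\uu_\tau}$, then $V_{\tau'}\in\Omega_{\uu_{\tau'}}$ for all $\tau'\in[\tau+T_1,\tau+2T_1]$ with $\tau'\le t$. Since $\Omega_\uu\cap\mathcal T_\uu=\emptyset$, this can be iterated. So, on $\mathcal G\cap\{V_t\notin\Omega_{\uu_t}\}$,
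\begin{equation}\label{stay}
V_\tau\in\mathcal T_{\uu_\tau}\qquad\text{for all }\tau\in[t_2,t_3],\quad\text{where }t_2=t_0+2,\ t_3=t-T_1 .
\end{equation}

\emph{Step 2: such paths separate exponentially.} Let $V$ and $\tilde V$ solve \eqref{SDE} on $[t_2,t_3]$ with the same noise path from $\mathcal G$, and let both satisfy \eqref{stay}. Assume that $z=V-\tilde V$ is nonzero and orthogonal to $e_{t_2}$ at time $t_2$. With $\bar V=(V+\tilde V)/2$ and $\bar a=(a(V)+a(\tilde V))/2$, we have
\[
z'=-\bar a\,z-2\alpha(\bar V\cdot z)\bar V .
\]
Moreover $\bar V=\bar x\,e_\tau+O(\epsilon)$ with $x_0\le|\bar x|\le L$. The quantity $y=e_\tau\cdot z/|z|$ vanishes at $t_2$ and solves
\[
y'=-2\alpha\bar x^2y(1-y^2)+O(\epsilon+|e_\tau'|).
\]
Since $\int|e_\tau'|^2\le\eta^2/R_0^2$, we get $|y|\le C'(\epsilon+\eta)$ on $[t_2,t_3]$. Hence
\begin{equation}\label{logz}
(\log|z|)'\ge-\bar a-C'(\epsilon+\eta)^2 .
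\end{equation}
On an interval $[\tau,\tau+1]$, the function $x=(V-\sqrt{2D}(B-B_\tau))\cdot e_\tau$ stays in $[-2L,-x_0/2]$ and solves $x'=-a(V)x+|\uu_\tau|+O(\eta)$. Dividing by $x$ and integrating, we find for small $\eta$
\[
-\int_\tau^{\tau+1}a(V)\ge\frac{R_0}{4L}+\log\frac{|V_{\tau+1}\cdot e_{\tau+1}|}{|V_\tau\cdot e_\tau|}.
\]
The same holds for $\tilde V$. We sum these inequalities and use \eqref{logz}. If $\epsilon$ and $\eta$ are small, we obtain $|z(t_3)|\ge c'e^{c'(t-t_0)}|z(t_2)|$, whereas $|z(t_3)|\le2L$.

\emph{Step 3: conclusion.} Let $\mathcal A\subset\bar B_L$ be the set of positions at time $t_2$ which lead to \eqref{stay}. We set $\mathcal A=\emptyset$ if the increments of $B$ after $t_2$ violate the condition defining $\mathcal G$. This random set is independent of the past before $t_2$. By Step 2, its sections orthogonal to $e_{t_2}$ have diameter at most $C'e^{-c'(t-t_0)}$. As $d\ge2$, its Lebesgue measure obeys the same bound.

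On $\mathcal G$, the process $V$ coincides on $[t_0+1,t_2]$ with the diffusion whose drift is cut off smoothly outside $B_{L+1}$. The density $p$ of the latter satisfies
\[
\frac d{d\tau}\|p\|_2^2\le-2D\|\nabla p\|_2^2+C'\|p\|_2^2 .
\]
Nash's inequality $\|p\|_2^{2+4/d}\le C'\|\nabla p\|_2^2\,\|p\|_1^{4/d}$ then gives $\|p(t_2)\|_2\le C'D^{-d/4}$. By the Cauchy--Schwarz inequality, $\mathbb P(\mathcal G\cap\{V_{t_2}\in\mathcal A\})\le C'D^{-d/4}e^{-c'(t-t_0)}$. With Step 1, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}\,(i).}
Let $t\ge3/\alpha$, $G=G_{\uu_t}$, $F=f/G$ and $\Omega=\Omega_{\uu_t}$. The normalized restriction of $G$ to $\Omega$ satisfies $\mathrm{LS}(c'/D)$. Using this inside $\Omega$ and Jensen's inequality outside, we get
\[
\int_\Omega f\log F\le\frac{C'}D\,\I-\log G(\Omega),\qquad\int_{\R^d\setminus\Omega}f\log F\le q\Big(Y+\log\frac1q\Big).
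\]
By Lemma~\ref{lem:reg}, $Y\le C'/D$. By \eqref{logistic}, $E\le C'D\HH[f|G]$. Therefore
\[
E'=-\I\le-c'E+C'\sqrt q+e^{-c'/D}.
\]
Together with Lemma~\ref{lem:escape}, this shows that if $t_0\ge3/\alpha$ and $E(t_0)-E(t)\le\eta^2$, then
\begin{equation}\label{window}
E(t)\le C'D^{-d}e^{-c'(t-t_0)}+e^{-c'/D}.
\end{equation}
We obtain this first for $t-t_0\le D^{-2}$, and then for larger $t$ because $E$ is nonincreasing.

Consider $\lceil E_0/\eta^2\rceil$ consecutive intervals of length $K\log(1/D)$, starting at time $3/\alpha$. On one of them, $E$ drops by at most $\eta^2$. If $K=K(d,\alpha,\delta_0)$ is large, \eqref{window} shows that its right endpoint $t_1\le C'\log(1/D)$ satisfies
\[
E(t_1)\le D^4\le\min\{\eta^2,D^3,E_0/2\}.
\]
So \eqref{window} holds with $t_0=t_1$ for all $t\ge t_1$. Lemmas~\ref{lem:reg} and~\ref{lem:late} also give $E(t)\le e^{C'/D}e^{-c'(t-t_1)}$. We use the first bound when $t-t_1$ is less than a large multiple of $1/D$, and the second one afterwards. This gives $E(t)\le D^{-C'}e^{-c't}$ for all $t\ge0$, and Lemma~\ref{lem:length} concludes. \qed

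\subsection{Proof of Theorem \ref{thm3}\,(ii).}
Take $\delta_0=1/2$. For $\alpha>4$ and $w$ close to $1$, the equation $\alpha x^3+(1-\alpha)x=w$ has simple roots $x_+(w)$ close to $1$ and $x_-(w)<0$. Since $x_+'(1)=1/(1+2\alpha)\ne1$, for small $\epsilon>0$ there is $w=1+O(\epsilon)$ with $w=(1-\epsilon)x_++\epsilon x_-$.

Let $V^0$ be equal to $x_+e_1$ with probability $1-\epsilon$, and to $x_-e_1$ otherwise. It is a constant solution of the noiseless version of \eqref{SDE}. Let $\fin$ be the law of $V_0=V^0+\sqrt D\,\xi$, where $\xi$ is an independent standard Gaussian vector. As $D\to0$,
\[
\F[\fin]\le-\frac\alpha4+C'\epsilon+o(1),\qquad\F_*=\V(r)\ge-\frac\alpha4-\frac{dD}2\log(2\pi D),\qquad E_0\ge c' .
\]
We can therefore fix $\epsilon$ so that $\delta\ge1/2$ for small $D$.

The potential $\psi_\alpha$ is $(-\alpha)$-convex and the interaction is dissipative, so It\^o's formula gives
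\[
\frac d{dt}\,\mathbb E|V_t-V^0|^2\le2\alpha\,\mathbb E|V_t-V^0|^2+2dD .
\]
Hence $\mathbb E|V_t-V^0|^2\le C'\sqrt D$ for $t\le\frac1{4\alpha}\log\frac1D$. At these times, $f(t)$ gives mass at least $\epsilon/2$ to each of the balls of radius $1/8$ centered at $x_\pm e_1$. One of these balls is at distance at least $1/8$ from $v_{\uu_\infty}$, so its $G_{\uu_\infty}$-mass is at most $e^{-c'/D}$. Therefore $D\HH[f(t)|G_{\uu_\infty}]\ge c'\epsilon-D\log2$, which proves the claim. \qed

\end{document}
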